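\documentclass[twocolumn,prl,amsmath,amssymb]{revtex4}
\begin{document}
\title{Entangled atom laser beams from radio frequency outcoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Paired beams extracted from a metastable helium condensate by a radio frequency field are shown to be entangled after they have left the condensate. The dynamics, including transverse escape and Penning ionisation, are treated in Bogoliubov theory for weak outcoupling from an axially uniform condensate. Ordinary outcoupling gives two-way Einstein-Podolsky-Rosen steering between opposite axial momenta. Tuning the field just outside the condensate closes the main beam and converts trapped excitations into free atoms with unit efficiency. A small modulation of the trap then yields paired beams of $N$ atoms each, with a joint quadrature variance below $\pi^2/(8N)$ of the vacuum level. This is within a factor of $\pi^2/2$ of the quantum limit. For a given drive, the variances are independent of the initial state of the trapped excitations.
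\end{abstract}
\maketitle

An atom interferometer can pass the shot noise limit only if its atoms are entangled. Atom lasers are attractive sources for this purpose, as their beams are dilute and can occupy a magnetically insensitive state. Dall \emph{et al.}\ found that radio frequency (RF) outcoupling from a Bose-Einstein condensate (BEC) of metastable helium (He*) produces paired beams through four-wave mixing (FWM) between trapped and untrapped atoms~\cite{Dall}. They argued that the pairs are entangled when they form, and left open whether useful entanglement reaches the output. In this Letter we show that for weak outcoupling it does, and that a different choice of frequency allows it to approach the largest value permitted by the number of atoms in the beams.

Dennis and Johnsson explained the observed beams as a dynamical instability of a uniform two-level gas, and established Einstein-Podolsky-Rosen (EPR) entanglement on formation~\cite{Dennis}. Other proposals for entangled beams use spin exchange in an optical trap~\cite{DuanBeams} or outcoupling with squeezed light~\cite{Haine}. More recently, individual He* pairs have been used to violate a Bell inequality~\cite{Athreya}, and entangled phonons have been created by trap modulation and detected by releasing the whole condensate~\cite{Gondret}. In the latter method thermal noise is amplified along with the vacuum noise. All the pairs must also be stored in the trap, where their interactions degrade the entanglement~\cite{Robertson}.

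Weak outcoupling is known to remove trapped excitations (quantum evaporation) and to create them (pair breaking), and pair breaking has been suggested as a probe of entanglement~\cite{Japha}. We calculate the entanglement that these processes leave in the free beams. For He* this requires some care, because FWM cancels both processes exactly in a uniform gas. We prove that the cancellation fails in a harmonic guide, at every density and every nonzero axial momentum. The outcoupler can then act as the single lossless mirror of a parametric oscillator for atoms. This source needs no optical fields, leaves the condensate in place, and does not have to store the pairs it emits.

We consider a BEC in the $m=1$ state with radial trapping frequency $\omega$, and use units in which $\hbar$, $\omega$ and the atomic mass are one. The condensate is uniform and periodic along its axis $x$, and has chemical potential $\mu$. An RF field of strength $\Omega$, detuned by $\Delta$ from resonance at the trap center, couples it to the untrapped $m=0$ state. Gravity is neglected until the end of the Letter. We make two further approximations. We linearise in the fluctuations, as is appropriate for a large condensate, and we work to leading order as $\Omega\to0$ with $\Omega^2T$ fixed, where $T$ is the duration of the output. No local density or Thomas-Fermi approximation is made.

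Let $\varepsilon$ be the lowest excitation energy at axial wavenumber $k\neq0$, and let $e_k=k^2/2$. For $\Delta<\mu-\varepsilon-e_k$ this mode evaporates at a rate $\gamma_u$ and is created by pair breaking at a rate $\gamma_v$. Both rates are positive except at isolated detunings. We find that both quadratures of a wave packet in either of the beams $\pm k$ can be inferred from the other beam, with an error variance
\begin{equation}
\mathcal{E}=\frac{(\gamma_u-\gamma_v)^2+(2\pi/T)^2}{(\gamma_u+\gamma_v)^2+(2\pi/T)^2}<1
\label{eq:E}
\end{equation}
relative to the vacuum. This is the Reid criterion for EPR steering~\cite{Reid}. The inequality persists when depletion of the condensate makes the rates vary in time.

For $\mu<\Delta<\mu+\varepsilon-e_k$ the main beam and pair breaking are both forbidden, and only the rate $\gamma=\gamma_u$ remains. Modulating the trap at frequency $2\varepsilon$ creates pairs with an adjustable coupling $g$. The joint quadrature variance of the two beams is then
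\begin{equation}
\mathcal{V}=\frac{(\gamma-2g)^2+(2\pi/T)^2}{(\gamma+2g)^2+(2\pi/T)^2},
\label{eq:V}
\end{equation}
whereas separable beams have $\mathcal{V}\geq1$~\cite{DuanCriterion}. Equations~(\ref{eq:E}) and (\ref{eq:V}) hold whether the trapped modes are initially empty, thermal or coherently seeded, and on either side of the oscillation threshold.

To derive these results we start from the master equation
\begin{equation}
\frac{\partial\hat\rho}{\partial t}=-i[\hat H,\hat\rho]+\Gamma_P\int\mathcal{D}[\hat S(\mathbf{x})]\hat\rho\,d\mathbf{x},
\end{equation}
where $\mathcal{D}[\hat c]\hat\rho=\hat c\hat\rho\hat c^\dagger-\frac12\{\hat c^\dagger\hat c,\hat\rho\}$ and
\begin{align}
\hat H={}&\sum_m\int\hat\Psi_m^\dagger\left[-\tfrac12\nabla^2+m\left(\tfrac12r^2-\Delta\right)\right]\hat\Psi_m\,d\mathbf{x}\nonumber\\
&+\Omega\int\left(\hat\Psi_0^\dagger\hat\Psi_1+\hat\Psi_{-1}^\dagger\hat\Psi_0+\text{H.c.}\right)d\mathbf{x}\nonumber\\
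&+U\int\left[\tfrac12:\!\hat n^2\!:+\,3(\kappa-1)\hat S^\dagger\hat S\right]d\mathbf{x}.
\label{eq:H}
\end{align}
Here $r$ is the distance from the axis, $\hat n$ is the total density, $U=4\pi a_{1,1}>0$, and $\kappa=a_{0,0}/a_{1,1}$ is the ratio of scattering lengths. Penning ionisation acts with rate constant $\Gamma_P$ on the singlet operator $\hat S=(2\hat\Psi_1\hat\Psi_{-1}-\hat\Psi_0^2)/\sqrt6$. This is the model of Ref.~\cite{Dall} with a factor of $\sqrt2$ absorbed in $\Omega$ and the collisions written in rotationally invariant form. The two models differ only in collision terms containing $\hat\Psi_{-1}$, which do not enter at leading order.

An untrapped atom has the transverse Hamiltonian $h=-\frac12\nabla_\perp^2+U\phi^2$, where $\phi(r)>0$ is the condensate wave function. It satisfies $K\phi=0$ with $K=h+\frac12r^2-\mu$. The mean fields rotate at the frequency $E=\mu-\Delta$, and to first order the untrapped mean field is
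\begin{equation}
\psi_0=\Omega\,G(E)\phi,\qquad G(E)=(E+i0-h)^{-1}.
\end{equation}
The lowest Bogoliubov mode contributes $u\hat b_k+v\hat b_{-k}^\dagger$ to the Fourier component $k$ of $\hat\Psi_1$, with $\int(u^2-v^2)\,d^2r=1$. Writing $w$ for either $u$ or $v$, the mode equations are
\begin{equation}
(K-\lambda_w)w=-W\phi,\qquad W=U\phi\,(u+v),
\label{eq:BdG}
\end{equation}
where $\lambda_u=\varepsilon-e_k$ and $\lambda_v=-\varepsilon-e_k$.

Two terms in Eq.~(\ref{eq:H}) couple the trapped and untrapped fluctuations at order $\Omega$. One is the spin flip $\Omega\,\delta\hat\Psi_0^\dagger\delta\hat\Psi_1$, and the other is the FWM term $U\psi_0\phi\,\delta\hat\Psi_0^\dagger(\delta\hat\Psi_1+\delta\hat\Psi_1^\dagger)$. We expand $\delta\hat\Psi_0$ in the real, energy-normalised radial eigenfunctions $\chi_z$ of $h$. Energy conservation gives the emitted atom a transverse energy $z=E+\lambda_u$ if an excitation is destroyed, and $z=E+\lambda_v$ if one is created. The rates are therefore $\gamma_w=2\pi\Omega^2|A_w|^2$, with
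\begin{equation}
A_w=\int\chi_{E+\lambda_w}\left[w+W\,G(E)\phi\right]d^2r.
\label{eq:A}
\end{equation}
The spectrum of $h$ is $[0,\infty)$, so a channel is closed when $E+\lambda_w<0$. In the same way the main beam empties the condensate at the fractional rate $\gamma_0=2\pi\Omega^2|\int\chi_E\phi\,d^2r|^2/\|\phi\|^2$, and is closed when $E<0$.

Penning ionisation and the $m=-1$ state are of higher order. Each step down in $m$ costs one power of $\Omega$, so the mean field and the trapped excitations both have amplitudes of order $\Omega^{1-m}$ in level $m$. Every term in the linearised singlet operator,
\begin{equation}
\delta\hat S=\sqrt{2/3}\,\big(\phi\,\delta\hat\Psi_{-1}-\psi_0\,\delta\hat\Psi_0+\psi_{-1}\,\delta\hat\Psi_1\big),
\end{equation}
is then of order $\Omega^2$ for a trapped excitation. Ionisation and emission into $m=-1$ thus occur at rates of order $\Omega^4$, compared with $\Omega^2$ for the useful output. An emitted atom crosses the condensate and the RF resonance in a time independent of $\Omega$, so it is lost with a probability of order $\Omega^2$. The same counting removes $\kappa$ from the leading order.

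This argument is useful only if the amplitudes $A_w$ are nonzero. In a uniform gas Eq.~(\ref{eq:BdG}) gives $W\phi=\lambda_ww$, while $G(E)\phi=\phi/(E-\mu)$ and emission requires $E+\lambda_w=\mu$. The bracket in Eq.~(\ref{eq:A}) then vanishes identically. Physically, the RF field rotates every spin by the same angle, which cannot create or destroy a density wave. To show that the trap removes this cancellation we first determine the signs and tails of $u$ and $v$.

The functions $f_\pm=u\pm v$ obey
\begin{equation}
(K+e_k)f_-=\varepsilon f_+,\quad (K+e_k+2U\phi^2)f_+=\varepsilon f_-.
\label{eq:fpm}
\end{equation}
As $\phi$ has no nodes, $K\geq0$, and both operators on the left have compact inverses with strictly positive kernels. Their product $(K+e_k+2U\phi^2)^{-1}(K+e_k)^{-1}$ has the eigenfunction $f_+$ with eigenvalue $\varepsilon^{-2}$. Jentzsch's theorem states that the largest eigenvalue of a compact operator with a strictly positive kernel is simple and has a positive eigenfunction~\cite{Schaefer}. The lowest mode at each $k$ is therefore nondegenerate and radially symmetric, with $f_\pm>0$. Hence
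\begin{equation}
u>0,\quad W>0,\quad v=-(K-\lambda_v)^{-1}W\phi<0.
\label{eq:signs}
\end{equation}
Projecting Eq.~(\ref{eq:BdG}) onto $\phi$ gives $\lambda_u\int\phi u\,d^2r=\int W\phi^2\,d^2r$. Thus $\varepsilon>e_k$, and the range of detunings required for Eq.~(\ref{eq:V}) is never empty.

Equations~(\ref{eq:BdG}) and (\ref{eq:signs}) also give the inequalities $(K-\lambda_u)u\leq0$, $(K-\lambda_u+U\phi^2)u\geq0$ and $(K-\lambda_v)|v|\geq0$. Each of these operators, like $K$ itself, has the form $-\frac12\nabla_\perp^2+\frac12r^2+B(r)$ with $B$ bounded. Such an operator multiplies $e^{-\alpha r^2}$ by $(\frac12-2\alpha^2)r^2+2\alpha+B$, which at large $r$ is positive for $\alpha=0.45$ and negative for $\alpha=0.6$. The maximum principle, applied outside a sufficiently large radius $r_0$, then bounds $\phi$ and $u$ above by a multiple of $e^{-0.45r^2}$. It also bounds $u$ and $|v|$ below by a multiple of $e^{-0.6r^2}$. Since $0<u+v<u$, there are positive constants such that
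\begin{equation}
|w|\geq C_1e^{-0.6r^2},\qquad W\leq C_2e^{-0.9r^2}.
\label{eq:tails}
\end{equation}
By Eq.~(\ref{eq:signs}) and continuity, these bounds extend to $r<r_0$.

We now continue the amplitude in $E$ at fixed density and $k$. For $z>0$ the function $\chi_z$ is a nonzero multiple of the regular solution of $hR_z=zR_z$ with $R_z(0)=1$, which is entire in $z$. Let $F_w(E)$ be the integral in Eq.~(\ref{eq:A}) with $R$ in place of $\chi$. The potential in $h$ is repulsive and has a Gaussian tail, so the kernel of $G(E)$ is analytic in the upper half plane and continues across both halves of the real axis. The functions $\phi$, $w$ and $W$ have Gaussian upper bounds, so $F_w$ is analytic in the same connected region.

Take $E\to-\infty$ and write $E+\lambda_w=-s^2/2$. Comparison with constant potentials gives $I_0(sr)\leq R\leq I_0(s'r)\leq e^{s'r}$, where $s'^2=s^2+2U\max\phi^2$ and $I_0$ is a modified Bessel function. The maximum principle gives $|G(E)\phi|\leq\max\phi/|E|$. As $w$ has a fixed sign, Eq.~(\ref{eq:tails}) shows that the spin flip term in $F_w$ grows at least as fast as $e^{s^2/2.4}$, up to powers of $s$. The FWM term grows at most as $e^{s^2/3.6}$. They cannot cancel, so $F_w$ is not identically zero and its zeros are isolated. This proves that $\gamma_u$ and $\gamma_v$ are positive whenever their channels are open and $E\neq0$, apart from isolated detunings. The same argument applies to $\gamma_0$, which has no FWM term.

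The rates are small compared with $\varepsilon$, with the spacing of the modes at fixed $k$, and with the distance to each threshold. The two channels therefore occupy separate narrow energy bands, and can be described by independent fields $\hat c$ and $\hat d$ in input-output theory~\cite{Gardiner}. The remaining terms of order $\Omega^2$ are Hamiltonian, and their only secular effect on a nondegenerate mode is to shift $\varepsilon$. Slow loss of condensate atoms changes $\varepsilon$ and the rates adiabatically. Absorbing the resulting deterministic phases in the operators, we obtain
\begin{align}
\frac{d\hat b_k}{dt}&=-\frac{\gamma_u-\gamma_v}{2}\hat b_k-\sqrt{\gamma_u}\,\hat c_k^{\text{in}}+\sqrt{\gamma_v}\,\hat d_{-k}^{\text{in}\dagger},\label{eq:Langevin}\\
\hat c_k^{\text{out}}&=\hat c_k^{\text{in}}+\sqrt{\gamma_u}\,\hat b_k,\quad
\hat d_{-k}^{\text{out}}=\hat d_{-k}^{\text{in}}+\sqrt{\gamma_v}\,\hat b_k^\dagger.\label{eq:io}
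\end{align}
The input fields are in the vacuum state, as no untrapped atoms are incident on the condensate. The output fields describe atoms that have left it.

The trapped mode can be eliminated exactly from these equations. Substituting for $\hat d^{\text{in}}$ from Eq.~(\ref{eq:io}) changes the damping coefficient in Eq.~(\ref{eq:Langevin}) to $(\gamma_u+\gamma_v)/2$. We multiply by a real function $p(t)$ with $p(0)=p(T)=0$, integrate by parts, and use Eq.~(\ref{eq:io}) again to remove $\hat b_k$. With $f=[\frac12(\gamma_u+\gamma_v)p-\dot p]/\sqrt{\gamma_u}$ the result is
\begin{equation}
\hat C-\hat D^\dagger=\int_0^T\left(f-\sqrt{\gamma_u}\,p\right)\hat c_k^{\text{in}}\,dt,
\label{eq:identity}
\end{equation}
where $\hat C=\int f\hat c_k^{\text{out}}dt$ and $\hat D=\int\sqrt{\gamma_v}\,p\,\hat d_{-k}^{\text{out}}dt$. The right hand side contains only the incident vacuum, which is why the initial state of the trapped mode is irrelevant.

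We scale $p$ so that $\int f^2dt=1$, and define the quadratures of any operator $\hat a$ by $\hat X=\hat a+\hat a^\dagger$ and $\hat P=-i(\hat a-\hat a^\dagger)$. By Eq.~(\ref{eq:identity}), $\hat X_C-\hat X_D$ and $\hat P_C+\hat P_D$ both have the variance
\begin{equation}
\mathcal{E}=\int\left(f-\sqrt{\gamma_u}\,p\right)^2dt=1-\int\gamma_vp^2\,dt<1,
\label{eq:Egeneral}
\end{equation}
where we have used $\int p\dot p\,dt=0$. The beam at $-k$ therefore steers the beam at $k$, and reflection symmetry gives the converse. Equation~(\ref{eq:Egeneral}) allows the rates to vary in time. For constant rates, $p\propto\sin(\pi t/T)$ gives Eq.~(\ref{eq:E}). The two channels play the roles of the Stokes and anti-Stokes sidebands used to entangle and read out a mechanical oscillator~\cite{Hofer}. Unlike the uniform resonance of Ref.~\cite{Dall}, this process requires neither $\kappa<1$ nor a minimum density of untrapped atoms.

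The steering becomes strong at long wavelengths. As $k\to0$ the energy $\varepsilon$ is linear in $|k|$, and Eq.~(\ref{eq:fpm}) with $\int f_+f_-\,d^2r=1$ gives $f_-\simeq\sqrt{\varepsilon/e_k}\,\phi/\|\phi\|$ and $f_+\to0$. Equation~(\ref{eq:A}) then gives $\gamma_u\simeq\gamma_v\simeq\gamma_0\varepsilon/(4e_k)$. It follows that $\mathcal{E}\to0$ at any fixed outcoupled fraction $\gamma_0T$. These atoms, however, emerge close to the main beam. Strong entanglement at a freely chosen momentum requires the second range of detunings.

For $-\lambda_u<E<0$ we have $\gamma_0=\gamma_v=0$, and for all but isolated detunings $\gamma=\gamma_u>0$. For example, in a weakly interacting guide $u\propto e^{-r^2/2}$ and $\chi\simeq(2\pi)^{-1/2}$ across the mode, so that $\gamma\simeq4\pi\Omega^2\int u^2d^2r$. Repeating the integration by parts with $p=e^{-\gamma t/2}$, and keeping the boundary term, gives
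\begin{equation}
\sqrt\gamma\int_0^\infty e^{-\gamma t/2}\,\hat c_{\pm k}^{\text{out}}\,dt=\hat b_{\pm k}(0).
\label{eq:transfer}
\end{equation}
Any state of the two trapped modes is thus transferred to two free wave packets, together with any entanglement it has with other atoms. In particular, stepping the frequency into this range after ordinary outcoupling releases the trapped partners of the atoms already emitted.

To generate pairs continuously we multiply the trapping potential by $1+\beta\cos\nu t$, with $\beta$ of order $\Omega^2$. This can be done with the trap currents, or with RF fields alone. Two tones placed symmetrically about the central resonance add a term $\Omega_p\cos(\Delta_pt)\hat F_x$, where $\hat{\mathbf{F}}$ is the total spin. This term generates a rotation that commutes with the collisions and the ionisation. For large $\Delta_p$ it multiplies the trap by the Bessel function $J_0(\Omega_p/\Delta_p)$~\cite{Haroche}, which can be modulated through $\Omega_p$.

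We find the pair coupling with the scaling transformation used by Kagan and Maksimov~\cite{Kagan}. Let $\ddot\ell+(1+\beta\cos\nu t)\ell=\ell^{-3}$ and write $\hat\Psi_1=\ell^{-1}e^{i\dot\ell r^2/2\ell}\hat\Phi(\mathbf{r}/\ell,x,\tau)$, with $d\tau=dt/\ell^2$. Then $\hat\Phi$ evolves as in a static trap, except that $e_k$ is replaced by $\ell^2e_k$. Away from the breathing resonance at $\nu=2$, the driven solution is $\ell\simeq1-\beta\cos(\nu t)/(4-\nu^2)$. The perturbation contains the term
\begin{equation}
4(\ell-1)\,e_k\int uv\,d^2r\,\big(\hat b_k^\dagger\hat b_{-k}^\dagger+\hat b_k\hat b_{-k}\big).
\end{equation}
We lock $\nu$ to $2\varepsilon$, including the small shift and drift of $\varepsilon$. For $\varepsilon\neq1$ the resonant part has the strength
\begin{equation}
g=\frac{\beta e_k}{2|1-\varepsilon^2|}\int u|v|\,d^2r,
\label{eq:g}
\end{equation}
which is nonzero by Eq.~(\ref{eq:signs}). The modulation changes the outcoupling only at higher order, so $g$ and $\gamma$ can be set independently. The equations of motion become
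\begin{equation}
\frac{d\hat b_{\pm k}}{dt}=-\frac\gamma2\hat b_{\pm k}+g\hat b_{\mp k}^\dagger-\sqrt\gamma\,\hat c_{\pm k}^{\text{in}}.
\label{eq:OPO}
\end{equation}
Pairs may also be created at other wavenumbers, but momentum conservation decouples them from those at $\pm k$.

The combination $\hat b_k-\hat b_{-k}^\dagger$ is damped at the rate $\gamma/2+g$ and driven by the input part of $\hat Z=\hat c_k-\hat c_{-k}^\dagger$. The steps leading to Eq.~(\ref{eq:identity}) now give
\begin{align}
&\int_0^T\left[(g+\gamma/2)p-\dot p\right]\hat Z^{\text{out}}dt\nonumber\\
&\qquad=\int_0^T\left[(g-\gamma/2)p-\dot p\right]\hat Z^{\text{in}}dt.
\label{eq:identity2}
\end{align}
We take the wave packet in each beam to be proportional to the first bracket, and define $4\mathcal{V}=\text{Var}(\hat X_k-\hat X_{-k})+\text{Var}(\hat P_k+\hat P_{-k})$. Then $\mathcal{V}$ is the squared norm of the second bracket divided by that of the first, and $p\propto\sin(\pi t/T)$ gives Eq.~(\ref{eq:V}). Below threshold, its limit as $T\to\infty$ is the familiar result for an optical parametric oscillator~\cite{Drummond}.

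The choice $2g=\gamma$ comes close to the quantum limit. Equation~(\ref{eq:OPO}) gives $\dot n=-\gamma n+2gq$ and $\dot q=-\gamma q+g(2n+1)$ for $n=\langle\hat b_k^\dagger\hat b_k\rangle$ and $q=\langle\hat b_k\hat b_{-k}\rangle$. For initially empty modes, which Eq.~(\ref{eq:transfer}) allows us to prepare, the solution is
\begin{equation}
n(t)=\frac{\gamma t}{4}-\frac{1-e^{-2\gamma t}}{8}.
\end{equation}
The mean number of atoms emitted at each of the wavenumbers $\pm k$ is $N=\gamma\int_0^Tn\,dt\leq\gamma^2T^2/8$, and so
\begin{equation}
\mathcal{V}=\frac{1}{1+\gamma^2T^2/\pi^2}\leq\frac{1}{1+8N/\pi^2}.
\label{eq:Heisenberg}
\end{equation}
For any two modes with at most $N$ atoms each on average, the Cauchy-Schwarz inequality gives $\mathcal{V}\geq1+2N-2\sqrt{N(N+1)}>1/(4N+2)$. No source of the same size can therefore improve on Eq.~(\ref{eq:Heisenberg}) by more than a factor of $\pi^2/2$. Each joint quadrature has the variance $2\mathcal{V}$, so the beams also steer each other whenever $\gamma T>\pi$.

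This has two advantages over amplifying the pairs in the trap and then releasing them. First, that method gives $\mathcal{V}=(2n_{\text{th}}+1)e^{-2gT}$ from an initial thermal occupation $n_{\text{th}}$~\cite{Gondret}, while Eq.~(\ref{eq:V}) has no thermal factor. Second, by the bound above it must store at least $(1-\mathcal{V})^2/(4\mathcal{V})$ excitations per mode. Here the mean number stored stays below $\pi/(4\sqrt{\mathcal{V}})$, which is quadratically smaller for strong squeezing.

Measuring the quadratures requires a local oscillator derived from the condensate, but the pairing can be tested by counting alone. The modulation creates one excitation in each direction, and each excitation becomes exactly one free atom. If the modulation is stopped and the trapped modes are allowed to drain, the difference between the total counts at $\pm k$ equals the initial difference between the two occupations. For initially empty modes it is zero in every run. This test needs no resolution in time or in transverse momentum.

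Additional damping is easily included. Suppose that other Markovian processes remove and add excitations at the rates $\Gamma_\downarrow$ and $\Gamma_\uparrow$, whose sum $\Gamma$ is less than $\gamma$. In Eq.~(\ref{eq:identity2}) they replace $2g$ by $2g+\Gamma_\downarrow-\Gamma_\uparrow$, and add independent noise with squared norm $\gamma\Gamma\int p^2dt$. Setting the new coefficient equal to $\gamma$ gives $\mathcal{V}=(\pi^2+\gamma\Gamma T^2)/(\pi^2+\gamma^2T^2)$, an increase of less than $\Gamma/\gamma$. For Penning ionisation this is of order $\Omega^2$. Collisions between excitations, which lie outside Bogoliubov theory, will set a lower limit on the useful RF power. A detection efficiency $\eta$ changes $\mathcal{V}$ to $1-\eta+\eta\mathcal{V}$.

The geometry also places demands on an experiment. The condensate must be axially flat, and long enough that the excitations leave through its side before they reach its ends. Gravity lets atoms tunnel into the two closed channels, so its potential across the condensate should be small compared with $\lambda_u$. As a rough guide, at wavelengths shorter than the condensate radius $\lambda_u$ is of the order of the surface energy $\mu^{1/3}$. For the radial frequency of $1020\,\text{Hz}$ used in Ref.~\cite{Dall} and a chemical potential of $18\,\text{kHz}$, this is $2.7\,\text{kHz}$, while the gravitational energy over one radius is $0.9\,\text{kHz}$. The ratio improves as $\omega^{3/2}$ at fixed $\mu/\hbar\omega$, so a tighter guide is desirable.

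We have shown that weak RF outcoupling from a He* BEC gives free beams with two-way EPR steering. Moving the frequency just outside the condensate makes the outcoupler lossless to leading order, and a small modulation then gives paired beams whose joint variance falls as $1/N$. These results concern the atoms after they have crossed the condensate and escaped. They do not cover the strong coupling at which the peaks of Ref.~\cite{Dall} were observed, where Penning ionisation competes with escape and the entanglement of the output remains unknown. They show instead that strong coupling is not needed to obtain entangled atom laser beams.

\begin{thebibliography}{99}
\bibitem{Dall} R.~G. Dall, L.~J. Byron, A.~G. Truscott, G.~R. Dennis, M.~T. Johnsson, and J.~J. Hope, Phys. Rev. A \textbf{79}, 011601(R) (2009).
\bibitem{Dennis} G.~R. Dennis and M.~T. Johnsson, Phys. Rev. A \textbf{82}, 033615 (2010).
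\bibitem{DuanBeams} L.-M. Duan, A. S{\o}rensen, J.~I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{85}, 3991 (2000); H. Pu and P. Meystre, \emph{ibid.} \textbf{85}, 3987 (2000).
\bibitem{Haine} S.~A. Haine and J.~J. Hope, Phys. Rev. A \textbf{72}, 033601 (2005).
\bibitem{Athreya} Y.~S. Athreya \emph{et al.}, arXiv:2609.02009.
\bibitem{Gondret} V. Gondret \emph{et al.}, arXiv:2506.22024.
\bibitem{Robertson} S. Robertson, F. Michel, and R. Parentani, arXiv:1802.00739.
\bibitem{Japha} Y. Japha, S. Choi, K. Burnett, and Y.~B. Band, Phys. Rev. Lett. \textbf{82}, 1079 (1999); S. Choi, Y. Japha, and K. Burnett, Phys. Rev. A \textbf{61}, 063606 (2000).
\bibitem{Reid} M.~D. Reid, Phys. Rev. A \textbf{40}, 913 (1989).
\bibitem{DuanCriterion} L.-M. Duan, G. Giedke, J.~I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{84}, 2722 (2000).
\bibitem{Schaefer} H.~H. Schaefer, \emph{Banach Lattices and Positive Operators} (Springer, Berlin, 1974), Sec.~V.6.
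\bibitem{Gardiner} C.~W. Gardiner and M.~J. Collett, Phys. Rev. A \textbf{31}, 3761 (1985).
\bibitem{Hofer} S.~G. Hofer, W. Wieczorek, M. Aspelmeyer, and K. Hammerer, Phys. Rev. A \textbf{84}, 052327 (2011).
\bibitem{Haroche} S. Haroche, C. Cohen-Tannoudji, C. Audoin, and J.~P. Schermann, Phys. Rev. Lett. \textbf{24}, 861 (1970).
\bibitem{Kagan} Yu. Kagan and L.~A. Maksimov, Phys. Rev. A \textbf{64}, 053610 (2001).
\bibitem{Drummond} P.~D. Drummond and M.~D. Reid, Phys. Rev. A \textbf{41}, 3930 (1990).
\end{thebibliography}
\end{document}
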